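\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Que}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oH}{\overline{H}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title{On the fibers of the harmonic contravariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The harmonic contravariant is a rational self-map of the space of plane curves of even degree~$n$. For every even $n\geq 4$, we prove that its monodromy group is the full symmetric group. The induced self-map of the moduli space has the same degree and the same monodromy. We also prove that the ramification divisor is irreducible and projectively dual to its image, and that it carries a birational involution from which the general fiber can be recovered.
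\end{abstract}

\bigskip

\noindent
{\small\textbf{Mathematics Subject Classification (2020)} 14H50, 14E20, 14L24, 14N10.}

\medskip

\noindent
{\small\textbf{Keywords.} Plane curves, contravariants, monodromy, Hessians, polar maps.}

\section*{Introduction}

This paper is about a classical construction that turns a plane curve into a second plane curve of the same degree. We begin by recalling it.

Let $q$ be a complex ternary form of even degree~$n$. The restriction of $q$ to a line is a binary form of degree~$n$, and so it has a quadratic invariant. For general $q$, the lines on which this invariant vanishes make up a curve $H_n(q)$ of degree~$n$ in the dual plane, the \emph{harmonic curve} of~$q$. We obtain a rational map
\[
H_n\colon \PP^N\dashrightarrow \PP^N,\qquad N=\tbinom{n+2}{2}-1 .
\]
When it is dominant, it induces a rational self-map $\oH_n$ of the moduli space of plane curves of degree~$n$. The map $H_2$ is the duality of conics. The map $\oH_4$ is a self-map of the moduli space $\mathcal{M}_3$, of the kind that Dolgachev looks for in~\cite{dolg}, and $\oH_6$ is a self-map of the moduli space of K3 surfaces of degree two.

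Answering a question of Dolgachev, Pacini and Testa~\cite{PT} showed that $H_4$ and $\oH_4$ have degree~$15$. With the help of a computer, they also showed that the monodromy group of $H_4$ is $\mathfrak{S}_{15}$. They left the following problem open.

\begin{Que}[Pacini--Testa]\label{q:deg}
For a general even $n$, is $H_n$ generically finite? What are the degrees of $H_n$ and of $\oH_n$, and do they agree?
\end{Que}

They also remarked that they had no description of how the fifteen quartics in a fiber arise. This problem makes sense in every degree.

\begin{Que}\label{q:fib}
How are the curves in a general fiber of $H_n$ related to one another, and how does the monodromy permute them?
\end{Que}

Our main result, Theorem~\ref{thm:main}, holds for every even $n\geq 4$: the map $H_n$ is generically finite, of some degree $d_n$, and \emph{its monodromy group is the full symmetric group $\mathfrak{S}_{d_n}$}. By Corollary~\ref{cor:moduli}, the map $\oH_n$ has the same degree and the same monodromy group. Generic finiteness is the easy part of these statements. The one point of Question~\ref{q:deg} that we do not settle is the numerical value of $d_n$ for $n\geq 6$.

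The other half of Question~\ref{q:fib} is answered in Theorem~\ref{thm:fibers}. Call two curves \emph{conjugate} if they cut apolar binary forms on every line. The curves that have a conjugate form the ramification divisor of $H_n$, whose equation is the invariant $\rho_n$ introduced in~\cite{PT}. We prove that this divisor is irreducible, that conjugation is a birational involution of it, and that its image under $H_n$ is its projective dual. Exactly $d_n-1$ of the pencils spanned by two conjugate curves pass through a general curve~$q$. Each of these pencils contains one more curve of the fiber through $q$, namely the harmonic conjugate of $q$ with respect to the two given curves.

The method of~\cite{PT} is to compute the fiber over the Fermat quartic, and a second special fiber by machine. We do not compute any fiber, and we do not use a computer. We rely instead on the fact that $H_n$ is the gradient of a cubic form. Theorem~\ref{thm:crit} is a criterion that applies to any cubic form in at least four variables. Its polar map has full symmetric monodromy, provided that its Hessian is irreducible and that it has one pair of conjugate points of corank one.

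Several ingredients have a history. The strategy of combining a transposition with a transitivity property is that of Harris~\cite{Har}. The involution of the Hessian of a general cubic and the lines joining conjugate points are classical: they are the Steinerian map and the Reye lines of \cite[Chapters~1 and~3]{cag}. Bricalli, Favale and Pirola~\cite{BFP} use the same correspondence to study the irreducibility of Hessians of \emph{smooth} cubics. Their results do not apply here, because our cubic is very singular. Lemma~\ref{lem:escape} is an instance of the principle that limits of graphs of differentials are conormal. The use of derivations in Lemma~\ref{lem:prim} is in the spirit of work on the Jacobian problem, such as~\cite{BCW}.

In Section~\ref{sec:pre}, we fix the notation and express the trilinear form that defines $H_n$ in terms of binary forms. In Section~\ref{sec:irr}, we prove that $\rho_n$ is irreducible (Theorem~\ref{thm:irr}), by an induction on a chain of principal minors. In Section~\ref{sec:mon}, we prove the criterion and apply it to $H_n$ and $\oH_n$. In Section~\ref{sec:fib}, we describe the fibers. We deduce that, over a number field, most plane curves of even degree are determined by their harmonic curve. The Appendix treats the Hankel determinants needed in Section~\ref{sec:irr}.

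\section{Preliminary formulas}\label{sec:pre}

We work over $\C$ and fix an even integer $n=2h\geq 4$. The symbol $\doteq$ denotes equality up to a non-zero constant. Let $V=\C[x,y,z]_n$, so that
\[
\dim V=N+1=(h+1)(2h+1).
\]
There is a unique trilinear form $t$ on $V$ such that
\[
t(\ell_1^n,\ell_2^n,\ell_3^n)=\det(\ell_1,\ell_2,\ell_3)^n
\]
for all linear forms $\ell_1,\ell_2,\ell_3$. It is symmetric and $SL_3$-invariant. We set
\begin{equation}\label{eq:not}
\begin{gathered}
J(a,b)=t(a,b,-)\in V^\vee,\qquad H(q)=J(q,q),\qquad A(q)=t(q,q,q),\\
R(q)=t(q,-,-),\qquad \rho(q)=\det R(q).
\end{gathered}
\end{equation}
Up to non-zero constants, these are the objects $J_n$, $H_n$, $A_n$, $R_n$, $\rho_n$ of~\cite{PT}. We write $H_n$ for the rational map $\PP(V)\dashrightarrow\PP(V^\vee)$ induced by~$H$. We have $\mathrm{d}_qA=3H(q)$ and $\mathrm{d}_qH=2R(q)$. Thus $\rho$ is both the Hessian of $A$ and the Jacobian of~$H$.

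The \emph{corank} of $a\in V$ is the dimension of the kernel of $R(a)$. If $a$ has corank one and $b$ spans this kernel, then the adjugate of $R(a)$ is a non-zero multiple of $b\otimes b$. Jacobi's formula gives
\begin{equation}\label{eq:jac}
\mathrm{d}_a\rho\doteq H(b).
\end{equation}

Let $U_m=\C[y,z]_m$, and let $[-,-]$ be the determinant on $U_1$. Let $(-,-)_m$ be the pairing on $U_m$ with $(\lambda^m,\mu^m)_m=[\lambda,\mu]^m$. It is non-degenerate, and the only monomial not orthogonal to $y^{m-i}z^i$ is $y^iz^{m-i}$. The quadratic invariant $I(p)=(p,p)_n$ is an irreducible polynomial on $U_n$. We put $V_k=x^kU_{n-k}$ and write the elements of $V$ as
\[
q=\sum_{k=0}^n x^kq_k,\qquad q_k\in U_{n-k}.
\]

\begin{Lem}\label{lem:t}
Let $p\in U_{n-i}$, $u\in U_{n-j}$, $v\in U_{n-k}$. The constants implicit below depend only on $i,j,k$.
\begin{enumerate}
\item\label{en:deg} If $i+j+k\neq n$, then $t(x^ip,x^ju,x^kv)=0$.
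\item\label{en:cat} If $i=0$ and $j+k=n$, then $t(p,x^ju,x^kv)\doteq(p,uv)_n$.
\item\label{en:pow} If $i+j+k=n$, then $t(x^iy^{n-i},x^ju,x^kv)\doteq(\partial_z^ku,\partial_z^jv)_i$.
\item\label{en:rank} For $k\leq h$, the restriction of $R((x+y)^n)$ to $x^k\C[x,y,z]_{n-k}$ has rank $n-2k+1$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $\ell_m=\alpha_mx+\lambda_m$ with $\lambda_m\in U_1$, we have
\[
\det(\ell_1,\ell_2,\ell_3)=\alpha_1[\lambda_2,\lambda_3]+\alpha_2[\lambda_3,\lambda_1]+\alpha_3[\lambda_1,\lambda_2].
\]
Compare the coefficients of $\alpha_1^i\alpha_2^j\alpha_3^k$ in the definition of $t$. This proves~\eqref{en:deg} and, for $i+j+k=n$, the formula
\[
t(x^i\lambda_1^{n-i},x^j\lambda_2^{n-j},x^k\lambda_3^{n-k})\doteq[\lambda_2,\lambda_3]^i[\lambda_3,\lambda_1]^j[\lambda_1,\lambda_2]^k.
\]
The cases $i=0$ and $\lambda_1=y$ are \eqref{en:cat} and \eqref{en:pow} for powers of linear forms. The general case follows by linearity.

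In particular, $t(x^n,a,b)\doteq(a_0,b_0)_n$. By invariance, $t(\ell^n,a,b)$ is the pairing of the restrictions of $a$ and $b$ to the line $\ell=0$. On the line $x+y=0$, the multiples of $x^k$ restrict to the space $y^kU_{n-k}$. The pairing has rank $n-2k+1$ on this space, which proves~\eqref{en:rank}.
\end{proof}

The last paragraph of the proof shows that $H(q)$ is the harmonic curve of the Introduction. It also shows that $a$ and $b$ are conjugate if and only if $J(a,b)=0$.

Put $c_i=(q_0,y^{n-i}z^i)_n$ for $0\leq i\leq n$; these are linear coordinates for $q_0$. By Lemma~\ref{lem:t}~\eqref{en:cat}, in monomial bases, the form $R(q)$ pairs $V_k$ with $V_{n-k}$ through a non-zero multiple of the Hankel matrix
\begin{equation}\label{eq:hankel}
C_k=(c_{i+j})_{0\leq i\leq n-k,\ 0\leq j\leq k}.
\end{equation}

\begin{Rem}\label{rem:red}
We use the following standard fact twice. Consider a symmetric bilinear form on $X\oplus Y\oplus X'$ for which $X'$ is orthogonal to $Y\oplus X'$. Suppose that the induced map $X\to (X')^\vee$ is surjective, with kernel $K$. Then the form has the same corank as its restriction to $K\oplus Y\cong (X')^\perp/X'$.
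\end{Rem}

\section{The irreducibility of the Hessian}\label{sec:irr}

For $0\leq k\leq h$, let $F_k(q)$ be the determinant of the restriction of $R(q)$ to
\[
W_k=V_k\oplus V_{k+1}\oplus\cdots\oplus V_{n-k}.
\]
By Lemma~\ref{lem:t}~\eqref{en:deg}, the polynomial $F_k$ involves only $q_0,\ldots,q_{n-2k}$. We have $F_0=\rho$, while $F_h\doteq\det C_h$ is the catalecticant of~$q_0$.

For $0\leq k<h$ and $g\in U_{2k}$, let $\delta_k(q_0,g)$ be the determinant of the restriction of $R(q_0+x^{n-2k}g)$ to $V_k\oplus V_{n-k}$. Up to a constant, it is
\begin{equation}\label{eq:bord}
\det\begin{pmatrix}M&C_k\\ C_k^{T}&0\end{pmatrix},
\end{equation}
where $M$ is a square matrix of size $n-k+1$ that depends linearly on $g$. The expression~\eqref{eq:bord} is homogeneous of degree $n-2k$ in $M$ and of degree $2k+2$ in $C_k$.

\begin{Lem}\label{lem:delta}
We have $\delta_0(q_0,g)\doteq g^nI(q_0)$. The polynomial $F_h$ is irreducible. For $1\leq k<h$, the polynomials $\delta_k(q_0,y^{2k})$ and $\delta_k(q_0,g)$ are irreducible.
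\end{Lem}

\begin{proof}
For $k=0$, the matrix $M$ is $g$ times the matrix of $(-,-)_n$, up to a constant, and $C_0$ is the linear form $(q_0,-)_n$. This gives the first formula. The polynomial $F_h$ is irreducible by Lemma~\ref{lem:A1}.

Let $1\leq k<h$ and $g=y^{2k}$. By Lemma~\ref{lem:t}~\eqref{en:pow}, the non-zero entries of $M$ are exactly the entries $M_{i,n-i}$ with $k\leq i\leq n-k$. Hence $\delta_k(q_0,y^{2k})$ is irreducible, by Lemma~\ref{lem:A2}.

Finally, suppose that $\delta_k(q_0,g)$ is a product of two factors. Both are bihomogeneous and $SL_2$-invariant. Setting $g=y^{2k}$, we see that one of them does not involve $q_0$. This factor is a homogeneous invariant of $g$ that does not vanish at the nullform $y^{2k}$, so it is constant.
\end{proof}

\begin{Lem}\label{lem:lead}
For $0\leq k<h$, we have
\[
F_k\doteq\delta_k(q_0,q_{n-2k})\,F_{k+1}+(\text{terms of lower degree in }q_{n-2k}).
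\]
In particular, no $F_k$ vanishes identically, and $H_n$ is generically finite.
\end{Lem}

\begin{proof}
We argue by descending induction, so that $F_{k+1}\neq0$. Write $W_k=V_k\oplus W_{k+1}\oplus V_{n-k}$. The summand $V_{n-k}$ is orthogonal to $W_{k+1}\oplus V_{n-k}$, and $q_{n-2k}$ occurs only in the block $M$ corresponding to $V_k\times V_k$. Take the Schur complement of the block corresponding to $W_{k+1}$. We find that $F_k/F_{k+1}$ is given by~\eqref{eq:bord}, with $M$ replaced by $M+S$ for a matrix $S$ that does not depend on $q_{n-2k}$. The claim follows because \eqref{eq:bord} is homogeneous in $M$.
\end{proof}

\begin{Prop}\label{prop:Fk}
For $1\leq k\leq h$, the polynomial $F_k$ is irreducible.
\end{Prop}

\begin{proof}
The case $k=h$ is part of Lemma~\ref{lem:delta}. Let $1\leq k<h$, and assume that $F_{k+1}$ is irreducible. Suppose that $F_k$ is a product of two non-constant factors. Their leading forms with respect to $q_{n-2k}$ multiply to $\delta_kF_{k+1}$, a product of two irreducible polynomials. One of these leading forms is prime to $\delta_k$, so the corresponding factor does not involve $q_{n-2k}$ and is a constant multiple of $F_{k+1}$. Therefore
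\[
F_k=F_{k+1}G,
\]
where $G$ has leading form $\delta_k$, up to a constant. We show that this is impossible.

\emph{The case $k\leq h-2$.} For a non-zero polynomial $P$ on $V$ and $e\in V$, let $\deg_eP$ be the degree in $s$ of $P(q+se)$, for general~$q$. It is additive in $P$, and it can only drop when $e$ specializes. Put $e=(x+y)^n$. Lemma~\ref{lem:t}~\eqref{en:rank} gives
\[
\deg_eF_k\leq n-2k+1.
\]
The polynomial $G$ involves only $q_0,\ldots,q_{n-2k}$. Being a factor of $F_k$, it is semi-invariant under rescaling~$x$. Hence $\deg_eG$ does not change if we replace $e$ by
\[
\tau^{-(n-2k)}\sum_{j\leq n-2k}\tbinom nj\tau^jx^jy^{n-j},\qquad \tau\in\C^*.
\]
As $\tau\to\infty$, this form tends to a non-zero multiple of $x^{n-2k}y^{2k}$. Since $\delta_k(q_0,y^{2k})\neq0$, we get $\deg_eG\geq n-2k$. The same argument, applied to $F_{k+1}$ and its leading form $\delta_{k+1}F_{k+2}$, gives $\deg_eF_{k+1}\geq n-2k-2$. The three inequalities together yield $n-2k\leq3$, whereas $n-2k\geq4$.

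\emph{The case $k=h-1$.} We exhibit a form $q$ with $F_h(q)=0$ and $F_{h-1}(q)\neq0$. Define $q_0$ by
\[
c_0=\cdots=c_{h-2}=0,\qquad c_{h-1}=1,\qquad c_{i+h}=-c_{i+h-2}\quad(0\leq i\leq h),
\]
and put $v=z^h+y^2z^{h-2}$. The recursion says that $(q_0,vU_h)_n=0$. The upper left $h\times h$ minor of $C_h$ and of $C_{h-1}$ is $\pm1$, so both matrices have rank~$h$. Thus $R(q_0)$ restricted to $V_h$ has kernel spanned by $e_3=x^hv$. Moreover, the kernel $K$ of $V_{h-1}\to V_{h+1}^\vee$ is spanned by $e_1=x^{h-1}zv$ and $e_2=x^{h-1}yv$.

Let $q=q_0+xy^{n-1}+sx^2y^{n-2}$; then $F_h(q)=0$. The forms $\partial_z^{h-1}v$ and $\partial_z^h(zv)$ are non-zero multiples of $z$, and $\partial_z^h(yv)$ is a non-zero multiple of $y$. The form $\partial_z^{h-1}(zv)$ is a combination of $z^2$ and $y^2$ with two non-zero coefficients. Lemma~\ref{lem:t}~\eqref{en:pow} gives
\[
t(q,e_1,e_3)=0,\qquad t(q,e_2,e_3)=\xi,\qquad t(q,e_1,e_1)=s\beta,
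\]
with non-zero constants $\xi,\beta$. By Remark~\ref{rem:red}, it suffices to show that $R(q)$ is non-degenerate on $K\oplus V_h$. Choose a complement of $e_3$ in $V_h$. It is non-degenerate and orthogonal to $e_3$, and its Schur complement is
\[
\begin{pmatrix}s\beta+\sigma&*&0\\ *&*&\xi\\ 0&\xi&0\end{pmatrix},
\]
with $\sigma$ independent of $s$. This matrix is invertible for general~$s$.
\end{proof}

To pass from $F_1$ to $F_0$, we need an explicit pair of conjugate curves. The same pair is needed again in Section~\ref{sec:mon}.

\begin{Prop}\label{prop:pair}
Let $p\in\C[y,z]_n$ and $r\in\C[x,y]_n$ be general among the binary forms with vanishing quadratic invariant.
\begin{enumerate}
\item We have $H(p)=H(r)=0$, and both $p$ and $r$ have corank $h(h+1)$.
\item The forms $a=p+r$ and $b=p-r$ satisfy $J(a,b)=0$, and both have corank one.
\end{enumerate}
\end{Prop}

\begin{proof}
The polynomials $F_h$ and $\delta_k(q_0,y^{2k})$, for $1\leq k<h$, are irreducible of degree at least~$3$. None of them is divisible by $I$, so none of them vanishes at $q_0=p$.

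(i) By symmetry, it is enough to consider $p$. By Lemma~\ref{lem:t}, the linear form $H(p)$ vanishes on $V_k$ for $k<n$, and its value on $x^n$ is a multiple of $I(p)=0$. The form $R(p)$ pairs $V_k$ only with $V_{n-k}$. The matrix $C_h$ is invertible, and $C_k$ has rank $k+1$ for $k\leq h$, since it contains $k+1$ columns of $C_h$ as a submatrix. The corank of $p$ is therefore $\sum_{k<h}(n-2k)=h(h+1)$.

(ii) We have $J(a,b)=H(p)-H(r)=0$, so both coranks are positive. The pairs $(p,r)$ under consideration form an irreducible variety, stable under $r\mapsto-r$. It is therefore enough to find one such pair for which $p+r$ has corank at most one.

Keep $p$ general and take $r=\sum_{j=1}^nr_jx^jy^{n-j}$ with $r_1=1$. By Lemma~\ref{lem:lead}, we can choose $r_2,\ldots,r_{n-2}$ in turn so that $F_{h-1},\ldots,F_1$ do not vanish at $p+r$. In the quadratic invariant of $r$, the coefficient $r_{n-1}$ occurs only in a non-zero multiple of $r_1r_{n-1}$, and $r_n$ does not occur. We choose $r_{n-1}$ so that this invariant vanishes.

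By Remark~\ref{rem:red}, the corank of $p+r$ is the corank of $R(p+r)$ on $K\oplus W_1$, where $K=p^\perp\subset U_n$. The Schur complement of $W_1$ has the form $r_nB+S$. Here $B$ is a non-zero multiple of the restriction of $(-,-)_n$ to $K$, and $S$ does not depend on $r_n$. The form $B$ has corank one, so $r_nB+S$ has corank at most one for general~$r_n$.
\end{proof}

\begin{Lem}\label{lem:notA}
The cubic $A$ does not divide $\rho$.
\end{Lem}

\begin{proof}
Let $p,r,a,b$ be as in Proposition~\ref{prop:pair}. We have $A(a)=0$ and $H(a)=2J(p,r)=-H(b)$. Moreover $H(a)\neq0$, because the kernel of $R(a)$ is spanned by $b$ and does not contain~$a$. Hence the hypersurface $X=\{A=0\}\subset V$ is smooth of dimension $N$ at~$a$.

Suppose that $A$ divides $\rho$. Then every $a'\in X$ close to $a$ has corank one. Choose a generator $b'$ of the kernel of $R(a')$ that depends holomorphically on $a'$ and equals $b$ at $a'=a$. Along $X$, the differential of $\rho$ is proportional to that of $A$. By~\eqref{eq:jac}, this means that $H(b')$ is proportional to $H(a')$. After rescaling $b'$ by a function equal to $1$ at $a$, we may assume that $H(b')=-H(a')$. Since $J(a',b')=0$, the forms
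\[
p'=\tfrac12(a'+b'),\qquad r'=\tfrac12(a'-b')
\]
are zeros of $H$. They are close to $p$ and $r$ respectively, and their sum is $a'$.

The Zariski tangent spaces to $\{H=0\}$ at $p$ and $r$ are the kernels of $R(p)$ and $R(r)$, which have dimension $h(h+1)$. It follows that $N\leq2h(h+1)$. This is false, as $N=2h(h+1)+h$.
\end{proof}

\begin{Thm}\label{thm:irr}
For every even $n\geq4$, the invariant $\rho$ is irreducible.
\end{Thm}

\begin{proof}
By Lemmas~\ref{lem:delta} and~\ref{lem:lead}, the leading term of $\rho$ with respect to $q_n$ is $q_n^nI(q_0)F_1$, up to a constant. The polynomials $I$ and $F_1$ are irreducible. If $\rho$ is reducible, then it has a non-constant factor $G$ whose leading term is $q_n^jI(q_0)^\epsilon$, up to a constant, with $\epsilon\in\{0,1\}$.

Like every factor of $\rho$, the polynomial $G$ is homogeneous and $SL_3$-invariant. Give $q_k$ weight $k$. Invariance under the diagonal torus implies that every monomial of $G$ has weight $\frac n3\deg G$. Hence $nj=\frac n3(j+2\epsilon)$, and so $j=\epsilon=1$.

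The leading term of $A$ is also a non-zero multiple of $q_nI(q_0)$. Thus $G-cA$ does not involve $q_n$, for some constant $c\neq 0$. An invariant that is constant in the direction $x^n$ is constant in every direction $\ell^n$, and these directions span $V$. We conclude that $G=cA$, which contradicts Lemma~\ref{lem:notA}.
\end{proof}

\section{The computation of the monodromy}\label{sec:mon}

Until the end of the proof of Theorem~\ref{thm:crit}, we let $t$ be an arbitrary symmetric trilinear form on a complex vector space $V$ of dimension $N+1\geq4$. We keep the notation~\eqref{eq:not}; formula~\eqref{eq:jac} remains valid.

\begin{Thm}\label{thm:crit}
Suppose that $\rho$ is irreducible, and that there exist $a,b\in V$, both of corank one, with $J(a,b)=0$. Let $d$ be the degree of the rational map $\PP(V)\dashrightarrow\PP(V^\vee)$ induced by $H$. Then the monodromy group of this map is $\mathfrak{S}_d$.
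\end{Thm}

We prove the theorem in three lemmas, in which its hypotheses are in force. Let $\cR=\{\rho=0\}\subset V$, and let $\cB\subset V^\vee$ be the closure of $H(\cR)$.

The points of corank one form a dense open subset of $\cR$. Assigning to such a point $a$ the kernel of $R(a)$ defines a rational map
\[
\iota\colon\PP(\cR)\dashrightarrow\PP(\cR).
\]
By hypothesis, this kernel is spanned by a point $b$ of corank one for some $a$, and hence for general~$a$. Since $J$ is symmetric, $\iota$ is a birational involution. In particular, if $a$ is general in $\cR$, then so is $b$. The irreducible polynomial $\rho$ has degree at least four, so it does not divide $A$. Therefore
\begin{equation}\label{eq:Ab}
A(b)\neq0\qquad\text{and}\qquad H(b)\neq0 .
\end{equation}

\begin{Lem}\label{lem:fold}
The variety $\cB$ is a hypersurface, and $H$ has ramification index two along $\cR$. For general $a\in\cR$ and $[b]=\iota[a]$, the tangent space to $\cB$ at $H(a)$ is $b^\perp$, and the only points of $\cR$ over $H(a)$ are $a$ and $-a$.
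\end{Lem}

\begin{proof}
By \eqref{eq:jac} and \eqref{eq:Ab}, we have $\mathrm{d}_a\rho(b)\doteq A(b)\neq0$. So the kernel of $\mathrm{d}_aH$ is transverse to $\cR$, and $H|_\cR$ is an immersion at~$a$. It follows that $\cB$ is a hypersurface, with tangent space $\operatorname{im}R(a)=b^\perp$ at $H(a)$. The Jacobian of $H$ vanishes to order one along $\cR$, so the ramification index is two.

Suppose that $a'\in\cR$ satisfies $H(a')=H(a)$. As $H(a)$ is general in $\cB$, the point $a'$ is general in $\cR$. Comparing tangent spaces gives $\iota[a']=\iota[a]$. Hence $a'$ is proportional to $a$, and $a'=\pm a$.
\end{proof}

The map $H$ need not be proper. Before we can read off the local monodromy around $\cB$, we must exclude that other sheets go to infinity there. Let $\widetilde V\to V^\vee$ be the normalization of $V^\vee$ in the function field $\C(V)$.

\begin{Lem}\label{lem:escape}
The birational map $q\colon\widetilde V\dashrightarrow V$ is regular at the generic point of every prime divisor $E\subset\widetilde V$ lying over $\cB$.
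\end{Lem}

\begin{proof}
Choose local coordinates $s,y_1,\ldots,y_N$ at a general point of $E$, with $E=\{s=0\}$. The function $D=H(q)$ is holomorphic, since it is the projection to $V^\vee$. Suppose that $q$ has a pole, so that
\[
q=s^{-m}\bigl(e(y)+O(s)\bigr),\qquad m\geq1,\quad e\neq0 .
\]
The most polar term of $H(q)$ must vanish, so $H(e)=0$. By the symmetry of $t$, we have
\[
\langle\partial_sq,\partial_{y_j}D\rangle=2\,t(q,\partial_sq,\partial_{y_j}q)=\langle\partial_{y_j}q,\partial_sD\rangle .
\]
The right-hand side has a pole of order at most $m$. The coefficient of $s^{-m-1}$ on the left-hand side is $-m\langle e,\partial_{y_j}D|_{s=0}\rangle$, which therefore vanishes. The vectors $\partial_{y_j}D|_{s=0}$ span the tangent space to $\cB$ at a general point. By Lemma~\ref{lem:fold}, the vector $e$ is a non-zero multiple of the corresponding $b$. Then $H(b)=0$, contrary to~\eqref{eq:Ab}.
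\end{proof}

Let $\xi_0,\ldots,\xi_N$ be linear coordinates on $V^\vee$, which we view through $H$ as quadratic forms on $V$. Put $\mathbb{K}=\C(\xi_0,\ldots,\xi_N)$, and let $\mathbb{L}\subset\C(V)$ be the field of rational functions invariant under $q\mapsto-q$.

\begin{Lem}\label{lem:prim}
If a field $\mathbb{E}$ with $\mathbb{K}\subset\mathbb{E}\subset\mathbb{L}$ is unramified over the divisor $\cB$, then $\mathbb{E}=\mathbb{K}$.
\end{Lem}

\begin{proof}
The derivations $\partial_i=\partial/\partial\xi_i$ of $\mathbb{K}$ extend uniquely to $\C(V)$, and they preserve $\mathbb{E}$. They lower the degree of homogeneous functions by two, and $2\sum\xi_i\partial_i$ is the Euler derivation of $V$. In particular, the ring $S=\mathbb{E}\cap\C[V]$ is graded. It lives in even degrees, because $\mathbb{E}\subset\mathbb{L}$.

We claim that $\partial_iS\subset S$. Let $\phi\in S$. By Cramer's rule, $\partial_i\phi$ lies in $\C[V][1/\rho]$. Let $\mathcal{O}\subset\mathbb{E}$ be the ring of elements that have no pole along $\cR$. It is a discrete valuation ring lying over the local ring of $\cB$ in $V^\vee$. By hypothesis, it is unramified over this local ring, so it is stable under $\partial_i$. As $\phi\in\mathcal{O}$, the function $\partial_i\phi$ has no pole along $\cR$. The claim follows.

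If $\phi\in S$ is homogeneous of degree $2k>0$, then $k\phi=\sum\xi_i\,\partial_i\phi$. By induction on $k$, we obtain $S=\C[\xi_0,\ldots,\xi_N]$. Finally, any element of $\mathbb{E}$ becomes integral over $\C[\xi_0,\ldots,\xi_N]$ after multiplication by a suitable non-zero element of this ring. The product lies in $\C[V]$, because $\C[V]$ is normal, and hence it lies in $S$. Thus $\mathbb{E}=\mathbb{K}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
For general $D\in V^\vee$, the fiber of the projective map over $[D]$ is $H^{-1}(D)/\{\pm1\}$. Hence $[\mathbb{L}:\mathbb{K}]=d$, and the monodromy group $\Gamma\subset\mathfrak{S}_d$ is the Galois group of the normal closure of $\mathbb{L}/\mathbb{K}$ (see \cite[Section~I]{Har}).

By Lemma~\ref{lem:escape}, every divisor of $\widetilde V$ over $\cB$ comes from a divisor of $V$. The map $H$ is unramified along every divisor other than $\cR$. By Lemma~\ref{lem:fold}, a small loop around a general point $H(a)$ of $\cB$ exchanges two points $q_1,q_2$ close to $a$, exchanges $-q_1$ and $-q_2$, and fixes the rest of the fiber of $H$. Thus the inertia groups of $\cB$ in $\Gamma$ are generated by transpositions.

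Declare $i,j\in\{1,\ldots,d\}$ to be equivalent if $i=j$ or if the transposition $(i\,j)$ belongs to $\Gamma$. This is a $\Gamma$-invariant equivalence relation. The action of $\Gamma$ on the equivalence classes corresponds to a field $\mathbb{E}$ between $\mathbb{K}$ and $\mathbb{L}$, whose degree over $\mathbb{K}$ is the number of classes. Every transposition in $\Gamma$ acts trivially on the set of classes, so $\mathbb{E}$ is unramified over $\cB$. By Lemma~\ref{lem:prim}, there is only one class. Hence $\Gamma$ contains all transpositions.
\end{proof}

We now return to ternary forms, and we denote the degree of $H_n$ by $d_n$.

\begin{Thm}\label{thm:main}
For every even $n\geq4$, the map $H_n$ is generically finite and its monodromy group is the symmetric group $\mathfrak{S}_{d_n}$.
\end{Thm}

\begin{proof}
Generic finiteness is part of Lemma~\ref{lem:lead}. The hypotheses of Theorem~\ref{thm:crit} hold by Theorem~\ref{thm:irr} and Proposition~\ref{prop:pair}.
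\end{proof}

\begin{Cor}\label{cor:moduli}
For every even $n\geq4$, the self-map $\oH_n$ of the moduli space of plane curves of degree $n$ is generically finite of degree $d_n$, with monodromy group $\mathfrak{S}_{d_n}$.
\end{Cor}

\begin{proof}
The map $H_n$ is dominant and $\PP GL_3$-equivariant, so it induces a dominant map $\oH_n$. Let $D$ be a general curve of degree $n$ in the dual plane. By equivariance, the fiber of $H_n$ over $D$ surjects onto the fiber of $\oH_n$ over the class of $D$. If $q$ and $gq$ both lie over $D$, with $g\in\PP GL_3$, then $g$ fixes $D$. A general plane curve of degree at least four has no non-trivial automorphism, so $g=1$. The two fibers are thus in bijection, compatibly with the variation of $D$. Consequently the monodromy group of $\oH_n$ contains that of $H_n$.
\end{proof}

\begin{Rem}
Combined with the equality $d_4=15$ from~\cite{PT}, Theorem~\ref{thm:main} shows without a computer that the monodromy group of $H_4$ is $\mathfrak{S}_{15}$.
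\end{Rem}

\section{The curves in a fiber}\label{sec:fib}

Recall that $\iota$ sends a general curve of the hypersurface $\PP(\cR)$ to its unique conjugate. Let $\cZ\subset V\times V$ be the closure of the set of pairs $(a,b)$ such that $a$ has corank one and $J(a,b)=0$. It is irreducible of dimension $N+1$, and it is stable under exchanging $a$ with $b$ and under rescaling either of them. Following the classical terminology, we call \emph{Reye pencils} the lines of $\PP(V)$ spanned by non-proportional $a,b$ with $(a,b)\in\cZ$.

\begin{Thm}\label{thm:fibers}
Let $n\geq4$ be even.
\begin{enumerate}
\item The ramification divisor $\PP(\cR)$ of $H_n$ is irreducible, and conjugation is a birational involution of it. The map $H_n$ sends $\PP(\cR)$ birationally onto its projective dual.
\item A general curve $[q]$ lies on exactly $d_n-1$ Reye pencils. For each of them, write $q=a+b$ with $(a,b)\in\cZ$ spanning the pencil. The resulting $d_n-1$ curves $[a-b]$ are the other curves with the same harmonic curve as $[q]$.
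\end{enumerate}
\end{Thm}

\begin{proof}
(i) The first assertion was proved above. By Lemma~\ref{lem:fold}, the map $\PP(\cR)\dashrightarrow\PP(\cB)$ is birational, and its composition with the Gauss map of $\PP(\cB)$ is $\iota$. So $\PP(\cR)$ is the dual of $\PP(\cB)$, and we conclude by biduality.

(ii) For $(a,b)\in\cZ$, we have $H(a+b)=H(a)+H(b)=H(a-b)$. Let $(a,b)$ be general in $\cZ$. By \eqref{eq:jac} and \eqref{eq:Ab}, the polynomial $\rho(a+sb)$ has a simple zero at $s=0$, so it is not identically zero. As $\cZ$ is stable under rescaling $b$, the map $H$ is \'etale at $a+b$ and at $a-b$. Hence $a+b$ determines $a-b$ locally, and the map $\cZ\to V$ given by $(a,b)\mapsto a+b$ is generically finite. It is dominant, for reasons of dimension.

Consider the variety of ordered pairs of distinct curves in a general fiber of $H_n$. It is irreducible, because the monodromy group is $2$-transitive. We have just seen that the pairs $([a+b],[a-b])$ with $(a,b)\in\cZ$ are dense in it. So, for general $q$, the other curves in the fiber through $[q]$ are exactly the curves $[a-b]$ with $q=a+b$ and $(a,b)\in\cZ$.

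The curve $[a-b]$ determines its pencil, which is the line joining it to $[q]$. Conversely, a line through $[q]$ is not contracted by $H_n$, because $H_n$ is \'etale at $[q]$. As $H$ is quadratic, this line contains at most one other point of the fiber. The Reye pencils through $[q]$ are thus in bijection with the other $d_n-1$ points of the fiber.
\end{proof}

\begin{Lem}\label{lem:three}
For every even $n\geq4$, we have $d_n\geq3$.
\end{Lem}

\begin{proof}
The monodromy group contains a transposition, so $d_n\geq2$. Suppose that $d_n=2$, and let $P$ be the equation of $\cB$. The points $\pm a$ of Lemma~\ref{lem:fold} then account for all four sheets of $H$ over a general point of $\cB$. Any component of $\{P\circ H=0\}$ other than $\cR$ would dominate $\cB$, since $H$ would be \'etale at its general point. Hence $P\circ H\doteq\rho^2$ and $\deg P=N+1$. It follows that $\rho$ has multiplicity at least
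\[
\tfrac12(N+1)=h(h+1)+\tfrac12(h+1)
\]
at every zero of $H$.

On the other hand, restrict $\rho$ to the forms $q_0+\sum_{k<h}s_kx^{n-2k}y^{2k}$. By Lemma~\ref{lem:lead}, the monomial $\prod_{k<h}s_k^{n-2k}$, which has degree $h(h+1)$, occurs with coefficient
\[
I(q_0)\,F_h(q_0)\prod_{k=1}^{h-1}\delta_k(q_0,y^{2k}),
\]
up to a non-zero constant. This coefficient vanishes to order one at the form $p$ of Proposition~\ref{prop:pair}. So $\rho$ has multiplicity at most $h(h+1)+1$ at $p$, and $p$ is a zero of $H$. As $h\geq2$, this is a contradiction.
\end{proof}

\begin{Cor}\label{cor:arith}
Let $n\geq4$ be even.
\begin{enumerate}
\item Neither $H_n$ nor $\oH_n$ is a composition of two generically finite dominant rational maps of degree larger than one. Neither map has a non-trivial birational deck transformation.
\item Let $k$ be a number field. Outside a thin subset of $\PP^N(k)$, a plane curve of degree $n$ over $k$ is the only curve over $k$ with its harmonic curve.
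\end{enumerate}
\end{Cor}

\begin{proof}
For $d\geq3$, the subgroup $\mathfrak{S}_{d-1}\subset\mathfrak{S}_d$ is maximal and equal to its own normalizer. This proves~(i).

The variety of ordered pairs of distinct curves in a general fiber of $H_n$ is defined over $\mathbb{Q}$ and geometrically irreducible. Its first projection to $\PP^N$ has degree $d_n-1\geq2$. The image of its $k$-points is therefore thin, in the sense of \cite[Chapter~3]{Ser}. The curves that do not lie in a general fiber are contained in a proper closed subset, which is also thin. This proves~(ii).
\end{proof}

\appendix

\section{Bordered Hankel determinants}

Nothing in this Appendix depends on the preceding sections. Let $n=2h$, and let $c_0,\ldots,c_n$ be indeterminates. For $0\leq m\leq h$, set
\[
\Delta_m=\det(c_{i+j})_{0\leq i,j\leq m}.
\]
We use the following observation. A polynomial of degree one in some variable is irreducible if it is not divisible by any irreducible factor of the coefficient of that variable. The first lemma is classical.

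\begin{Lem}\label{lem:A1}
The polynomials $\Delta_m$ are irreducible.
\end{Lem}

\begin{proof}
We have $\Delta_0=c_0$. For $m\geq1$, the polynomial $\Delta_m$ has degree one in $c_{2m}$, with coefficient $\Delta_{m-1}$. At the point where $c_m=1$ and all other coordinates vanish, we have $\Delta_{m-1}=0$ and $\Delta_m=\pm1$. We conclude by induction.
\end{proof}

\begin{Lem}\label{lem:A2}
Let $1\leq k<h$, and let $C=(c_{i+j})_{0\leq i\leq n-k,\ 0\leq j\leq k}$. Let $M=(M_{ij})_{0\leq i,j\leq n-k}$ be a constant symmetric matrix whose non-zero entries are exactly the entries $\beta_i=M_{i,n-i}$, for $k\leq i\leq n-k$. Then
\[
\det\begin{pmatrix}M&C\\ C^T&0\end{pmatrix}
\]
is an irreducible polynomial of degree $2k+2$.
\end{Lem}

\begin{proof}
Let $C'$ consist of the first $k$ rows of $C$, and let $C''$ consist of the remaining rows. Let $M''$ be the invertible block of $M$ with indices $k,\ldots,n-k$. Denote by $\pi=(\pi_0,\ldots,\pi_k)$ the vector of signed maximal minors of $C'$, so that $\pi_k=\Delta_{k-1}$. Write $C''\pi=(\nu_k,\ldots,\nu_{n-k})$; explicitly, $\nu_i=\sum_j\pi_jc_{i+j}$.

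Take the Schur complement of $M''$, and expand along the rows and columns of $C'$ and its transpose. Up to a non-zero constant, the determinant in the statement is
\[
\Phi=(C''\pi)^T(M'')^{-1}(C''\pi)=\sum_{i=k}^{n-k}\beta_i^{-1}\nu_i\nu_{n-i}.
\]
This polynomial is homogeneous of degree $2k+2$. We have $\nu_k=\Delta_k$. The variable $c_n$ occurs only in $\nu_{n-k}$, where its coefficient is $\Delta_{k-1}$. Hence $\Phi$ has degree one in $c_n$, with coefficient $2\beta_k^{-1}\Delta_k\Delta_{k-1}$. By Lemma~\ref{lem:A1}, it remains to show that neither $\Delta_k$ nor $\Delta_{k-1}$ divides~$\Phi$.

Set $c_{k-1}=c_{h+k}=1$, and set the other coordinates to zero. The only non-zero entry of $\pi$ is $\pi_k=\pm1$, so $\nu_i=\pm c_{i+k}$. The only non-zero $\nu_i$ is then $\nu_h$. At this point, $\Delta_k=\nu_k=0$ and $\Phi=\beta_h^{-1}\neq0$.

Set $c_{k-2}=c_{2k-1}=c_{n-1}=1$, omitting the first condition if $k=1$, and set the other coordinates to zero. The only non-zero entry of $\pi$ is $\pi_{k-1}=\pm1$, so $\nu_i=\pm c_{i+k-1}$. The only non-zero $\nu_i$ are then $\nu_k$ and $\nu_{n-k}$. At this point, $\Delta_{k-1}=\pi_k=0$ and $\Phi=2\beta_k^{-1}\neq0$.
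\end{proof}

\end{document}
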